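\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title{An Improved Lower Bound For The Joint Numerical Radius Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{joint numerical radius problem} asks for the best constant $c_n$ such that any $n$ self-adjoint operators of norm one on a complex Hilbert space admit a unit vector $x$ with $|\ip{T_jx}{x}|\ge c_n$ for all $j$. M\"uller showed that $c_n\le \frac{1}{2n-1}$, which is conjectured to be tight, and Drnov\v{s}ek and M\"uller showed that $c_n=\Omega(n^{-2})$. We prove that $c_n\ge \frac12 n^{-3/2}$ for $n\ge3$. A bound of this order was previously known only under additional assumptions, such as commutativity. Our result also holds for infinite sequences of operators. The conjecture itself remains open.
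\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{numerical radius} of an operator $T$ is $w(T):=\sup\{|\ip{Tx}{x}|:\|x\|=1\}$. Unless stated otherwise, all operators are bounded and act on a non-zero complex Hilbert space $H$. It is classical that $w(T)\ge\|T\|/2$, and that $w(T)=\|T\|$ if $T$ is self-adjoint. In 2014, M\"uller~\cite{muller} asked how large the quadratic forms of $n$ operators can be made at a single vector. To be precise, let $c_n$ be the supremum of all $c$ with the following property: for all self-adjoint operators $T_1,\ldots,T_n$, there is a unit vector $x$ such that
\[
|\ip{T_jx}{x}|\ge c\,\|T_j\|\qquad\text{for every } j\in[n]:=\{1,\ldots,n\}.
\]

M\"uller proved that $c_n=\Omega(n^{-3})$, and Drnov\v{s}ek and M\"uller~\cite{drnovsekmuller} improved this to $c_n=\Omega(n^{-2})$. As far as we know, no better general bound has appeared since. When the joint numerical range of the operators is convex, for example when they commute, M\"uller~\cite{muller} obtained a bound of order $n^{-3/2}$. In the other direction, let $T_j$ be the $n\times n$ diagonal matrix with $1$ in position $j$ and $-1/(2n-1)$ in the other diagonal positions. Every unit vector $x$ has a coordinate with $|x_j|^2\le1/n$, and then $|\ip{T_jx}{x}|\le1/(2n-1)$. This upper bound is tight for $n\le3$ and is expected to be tight in general, see~\cite{muller} and the survey~\cite{mullertomilov}.

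\begin{conjecture}\label{conj}
For every $n\ge1$, we have $c_n=1/(2n-1)$.
\end{conjecture}

The problem is closely related to coverings by planks. Bang~\cite{bang} conjectured that planks covering a convex body have total relative width at least $1$, and Ball~\cite{ball91} proved this for centrally symmetric bodies. The quadratic form of a diagonal matrix is a linear function of the point $(|x_i|^2)_i$, which ranges over a simplex. For this reason, a bound $c_n=\Omega(1/n)$ would imply Bang's conjecture up to a constant factor. In dimension $d$, Bakaev and Yehudayoff~\cite{bakaevyehudayoff} recently showed that the total relative width is at least $2/(1+\sqrt d)$.

For non-commuting operators there is a further difficulty. The joint numerical range need not be convex, so plank theorems for convex bodies do not apply to it directly. One can get around this by passing to a two-dimensional subspace, which gives a quick proof of the $\Omega(n^{-2})$ bound. Ball's complex plank theorem~\cite{ball01} says that for unit vectors $v_1,\ldots,v_n$ there is a unit vector $x$ with $|\ip{x}{v_j}|\ge n^{-1/2}$ for all $j$. If $\|T_j\|=1$ for all $j$, two applications of it give unit vectors $x,y$ with $|\ip{T_jx}{y}|=\Omega(1/n)$. For a random unit vector $z$ in the span of $x$ and $y$, the number $\ip{T_jz}{z}$ is uniformly distributed between the eigenvalues of the compression of $T_j$. It therefore lies in $(-t,t)$ with probability $O(nt)$, and a union bound succeeds when $t$ is a small multiple of $n^{-2}$.

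In this paper, we show that a bound of order $n^{-3/2}$ holds with no assumption on the operators.

\begin{theorem}\label{thm:main}
Let $n\ge3$. For any operators $T_1,\ldots,T_n$, there is a unit vector $x$ such that
\[
|\ip{T_jx}{x}|\ge\frac{w(T_j)}{2n^{3/2}}\qquad\text{for every }j\in[n].
\]
In particular, $c_n\ge\frac12n^{-3/2}$.
\end{theorem}

\noindent\textbf{Remark.} Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj} by a factor of about $\sqrt n$. On the other hand, it separates the complex problem from the real one, where the order $n^{-2}$ cannot be improved. Indeed, if $T_1,\ldots,T_n$ are the projections onto $n$ equally spaced lines in $\R^2$, then $\min_j\ip{T_jx}{x}\le\sin^2\frac{\pi}{2n}$ for every unit vector $x\in\R^2$.
\vspace{1mm}

Theorem~\ref{thm:main} is the case $\theta_j=1/n$ of a weighted statement, which allows infinitely many operators.

\begin{theorem}\label{thm:weighted}
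Let $(T_j)$ be a finite or infinite sequence of operators, and let $\theta_j\in(0,1/3]$ satisfy $\sum_j\theta_j\le1$. Then there is a unit vector $x$ such that
\[
|\ip{T_jx}{x}|\ge\tfrac12\,\theta_j^{3/2}\,w(T_j)\qquad\text{for every }j.
\]
\end{theorem}

For the powers of a single operator, this has the following consequence.

\begin{corollary}\label{cor:orbit}
If $\sum_{k\ge1}\|T^k\|^{-2/3}<\infty$, then $|\ip{T^kx}{x}|\to\infty$ for some $x\in H$.
\end{corollary}

The same argument reaches the conjectured order $1/n$ when the non-zero part of each spectrum stays away from zero.

\begin{theorem}\label{thm:gap}
Let $\gamma>0$, and let $T_1,\ldots,T_n$ be non-zero self-adjoint operators whose spectra do not meet $(-\gamma,0)\cup(0,\gamma)$. Then there is a unit vector $x$ such that $|\ip{T_jx}{x}|\ge\gamma/(3n)$ for every $j\in[n]$.
\end{theorem}

As in Bang's lemma~\cite{bang}, we replace the union bound by an extremal choice. We maximize one function that has a term for each constraint, and show that a violated constraint would allow a local improvement. Every term is subharmonic on complex lines. Hence, when we move around a circle to improve one term, the other terms do not decrease on average. Subharmonicity was used in this way by Ortega-Moreno~\cite{ortega} and by Glazyrin, Karasev and Polyanskii~\cite{gkp} to avoid zeros of complex polynomials. The sets that we must avoid are neighbourhoods of real hypersurfaces. They are handled by combining three facts about the maximizer $x$, for each of the self-adjoint operators $T$ under consideration.
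\begin{itemize}
\item The vector $x$ has a large component in the top spectral subspace of $T$ (see Lemma~\ref{lem:projection}).
\item For any such vector, the variance of $T$ is large compared with its mean deviation (see Lemma~\ref{lem:deviation}).
\item If $\ip{Tx}{x}$ is close to zero, then the variance of $T$ is small compared with its mean deviation (see Proposition~\ref{prop:interval}).
\end{itemize}

Section~\ref{sec:deviation} contains the estimates for the variance. In Section~\ref{sec:potential}, we introduce the functions to be maximized and study their maximizers. In Section~\ref{sec:extremal}, we show that a common maximizer exists, and in Section~\ref{sec:proof} we deduce the results stated above. The main new ingredient is Proposition~\ref{prop:interval}.

\section{Deviation estimates for self-adjoint operators}\label{sec:deviation}

This section compares two ways of measuring how far a vector is from being an eigenvector. For a self-adjoint operator $A$, we write $A_+$ and $A_-$ for its positive and negative parts, so that $A=A_+-A_-$ and $A_\pm\ge0$.

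Let $T$ be self-adjoint, let $x$ be a unit vector, and put $q=\ip{Tx}{x}$. Define
\[
V(T,x):=\|(T-q)x\|^2\qquad\text{and}\qquad D(T,x):=\ip{(T-q)_+x}{x}=\ip{(T-q)_-x}{x}.
\]
If $X$ is a random variable distributed according to the spectral measure of $T$ at $x$, then $\E X=q$, and
\[
V(T,x)=\E(X-q)^2\qquad\text{and}\qquad D(T,x)=\E(X-q)_\pm=\tfrac12\,\E|X-q|.
\]
In particular, $V(T,x)$ and $D(T,x)$ are both positive unless $Tx=qx$, in which case both vanish.

The first lemma shows that a mass $p$ far from the mean makes the ratio $V/D$ at least of order $\sqrt p$.

\begin{lemma}\label{lem:deviation}
Let $\delta,p>0$, and suppose that $|X-q|\ge\delta$ with probability at least $p$. Then $D(T,x)>0$ and
\[
V(T,x)\ge\frac{4\delta\sqrt p}{1+\sqrt p}\,D(T,x).
\]
\end{lemma}

\begin{proof}
Clearly $D(T,x)\ge p\delta/2>0$. Let $s=\delta\sqrt p/(1+\sqrt p)$, so that $s<\delta$ and $p(\delta-s)^2=s^2$. Then
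\[
V(T,x)-4s\,D(T,x)+s^2=\E\big(|X-q|-s\big)^2\ge p(\delta-s)^2=s^2.\qedhere
\]
\end{proof}

The order $\sqrt p$ cannot be improved. For example, if $X$ has mass $p/2$ at each of $\pm1$ and mass $(1-p)/2$ at each of $\pm\sqrt p$, then $V/D=(4+o(1))\sqrt p$ as $p\to0$. We will apply the lemma with $p$ of order $1/n$, and this is the only step in which we lose more than a constant factor against Conjecture~\ref{conj}. A gap in the spectrum removes this loss.

\begin{lemma}\label{lem:gap}
Suppose that the spectrum of $T$ does not meet $(-\gamma,0)\cup(0,\gamma)$ and that $|q|<\gamma$. Then $V(T,x)\ge\gamma\,D(T,x)$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $0\le q<\gamma$. Almost surely, $X>q$ implies $X\ge\gamma$, and $X<q$ implies $X\le0$. Hence
\[
V(T,x)\ge(\gamma-q)\,\E(X-q)_++q\,\E(X-q)_-=\gamma\,D(T,x).\qedhere
\]
\end{proof}

\section{Potentials and their maximizers}\label{sec:potential}

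We now describe the functions that we maximize, and what can be said about a vector where the maximum is attained. We use only basic properties of subharmonic functions in the plane, which can be found in~\cite[Chapter~2]{ransford}. From now on, $\omega,\omega_1,\omega_2,\ldots$ are independent random variables, uniformly distributed on the unit circle of $\C$.

\begin{defn}\label{def:potential}
Let $d>0$. A function $u:H\to[-\infty,\infty)$, not identically $-\infty$, is a \emph{potential of degree $d$} if
\begin{enumerate}
\item[$(P1)$] $u$ is upper semicontinuous and bounded above on bounded sets;
\item[$(P2)$] $u(\lambda y)=u(y)+d\log|\lambda|^2$ for all $y\in H$ and $\lambda\in\C\setminus\{0\}$;
\item[$(P3)$] $u(y)\le\E\,u(y+\omega v)$ for all $y,v\in H$.
\end{enumerate}
\end{defn}

By $(P1)$ and $(P3)$, the restriction of a potential to a complex line is subharmonic or identically $-\infty$. The basic example is $y\mapsto\log\|By\|^2$ for a non-zero operator $B$, which has degree $1$. It satisfies $(P3)$ because it is the supremum of the functions $\log|\ip{By}{e}|^2$ over all unit vectors $e$.

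\begin{claim}\label{clm:phases}
Let $u$ be a potential, and let $(z_m)$ be a finite or infinite sequence in $H$ with $\sum_m\|z_m\|<\infty$. Then $\E\,u(\sum_m\omega_mz_m)\ge u(z_k)$ for every $k$. Moreover, a finite sum of potentials is a potential, whose degree is the sum of their degrees.
\end{claim}

\begin{proof}
The vector $\sum_m\omega_mz_m$ has the same distribution as $\omega_kz_k+\omega\sum_{m\ne k}\omega_mz_m$. Averaging first over $\omega$, we obtain the inequality from $(P3)$ and $(P2)$.

For the second statement, we only need to check that a sum $u_1+\cdots+u_\ell$ of potentials is finite somewhere. Choose $z_k$ with $u_k(z_k)>-\infty$ for $k\in[\ell]$. By the first statement, the sum has finite expectation at $\sum_k\omega_kz_k$.
\end{proof}

\begin{defn}\label{def:extremal}
Let $u$ be a potential of degree $d<1$. A unit vector $x$ is \emph{extremal for $u$} if there is a potential $g$ of degree $1-d$ such that the maximum of $u+g$ over the unit sphere is attained at $x$.
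\end{defn}

In this situation, $u(x)$ and $g(x)$ are finite by Claim~\ref{clm:phases}, and $(P2)$ gives
\begin{equation}\label{eq:extremal}
u(y)+g(y)\le u(x)+g(x)+\log\|y\|^2\qquad\text{for all }y\ne0.
\end{equation}
In our application, $u$ encodes one constraint and $g$ collects all the others. The next lemma is a form of Ball's complex plank theorem~\cite{ball01}. Its proof is the maximum principle argument of~\cite{gkp,ortega}, which we include because we need it for general potentials.

\begin{lemma}\label{lem:projection}
Let $Q\ne0$ be an orthogonal projection and let $p\in(0,1)$. If $x$ is extremal for $y\mapsto p\log\|Qy\|^2$, then $\|Qx\|^2\ge p$.
\end{lemma}

\begin{proof}
Let $g$ be as in Definition~\ref{def:extremal}, and put $a=\|Qx\|^2>0$. For $\xi\in\C$, let $y(\xi)=(x-Qx)+\xi Qx$. If $|\xi|^2=\rho>1$, then $\|Qy(\xi)\|^2=a\rho$ and $\|y(\xi)\|^2=1+a(\rho-1)$. Thus~\eqref{eq:extremal} gives
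\[
g(y(\xi))\le g(x)+\log\big(1+a(\rho-1)\big)-p\log\rho .
\]
The function $\xi\mapsto g(y(\xi))$ is subharmonic. By the maximum principle, the same upper bound holds at $\xi=1$, where $y(\xi)=x$. Hence $p\log\rho\le a(\rho-1)$, and letting $\rho\to1$ gives $p\le a$.
\end{proof}

We next construct a potential that keeps $\ip{Tx}{x}$ out of a given interval. Let $T$ be self-adjoint. For $\tau\in\R$ and $y\in H$, set
\[
a_\tau(y):=\ip{(T-\tau)_+y}{y},\qquad b_\tau(y):=\ip{(T-\tau)_-y}{y},\qquad m_\tau(y):=\max\{a_\tau(y),b_\tau(y)\}.
\]
Note that
\begin{equation}\label{eq:difference}
a_\tau(y)-b_\tau(y)=\ip{Ty}{y}-\tau\|y\|^2 .
\end{equation}
So the maximum switches from one form to the other exactly on the hypersurface $\ip{Ty}{y}=\tau\|y\|^2$. The choice between $a_\tau$ and $b_\tau$ plays the role of the choice of a sign in Bang's lemma. For a compact interval $I$ of length $|I|>0$, define
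\[
u_{T,I}(y):=\frac1{|I|}\int_I\log m_\tau(y)\,d\tau .
\]

\begin{claim}\label{clm:potential}
The function $u_{T,I}$ is a potential of degree $1$, and it is finite on $H\setminus\{0\}$.
\end{claim}

\begin{proof}
The operators $(T-\tau)_\pm$ depend continuously on $\tau$ in norm. Hence $m_\tau(y)$ is jointly continuous, and it is bounded when $\tau\in I$ and $y$ is bounded. Together with Fatou's lemma, this gives $(P1)$. Property $(P2)$ is immediate. Each of $a_\tau(y)$ and $b_\tau(y)$ has the form $\|By\|^2$, so their logarithms satisfy $(P3)$. This property is preserved under taking a maximum and integrating over $\tau$. Finally, if $\|y\|=1$, then $m_\tau(y)\ge|\ip{Ty}{y}-\tau|$ by~\eqref{eq:difference}, and the logarithm of the right-hand side is integrable over $I$.
\end{proof}

The following proposition says that, at an extremal vector, the value $\ip{Tx}{x}$ can lie inside $I$ only if the ratio $V/D$ from Section~\ref{sec:deviation} is small.

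\begin{prop}\label{prop:interval}
Let $d\in(0,1)$, and suppose that $x$ is extremal for $d\cdot u_{T,I}$. If $\ip{Tx}{x}$ lies in the interior of $I$, then
\[
d\cdot V(T,x)\le|I|\cdot D(T,x).
\]
\end{prop}

\begin{proof}
Write $u=u_{T,I}$, $q=\ip{Tx}{x}$, $V=V(T,x)$ and $D=D(T,x)$. We may assume that $V>0$, and then also $D>0$. The unit vector $v=(T-q)x/\sqrt V$ is orthogonal to $x$ and satisfies $\ip{Tx}{v}=\sqrt V$. For small $r>0$, consider the random vector
\[
y=x+r\omega v,\qquad\text{for which}\qquad\|y\|^2=1+r^2 .
\]
All error terms below are uniform in $\omega$ as $r\to0$. Let $g$ be as in Definition~\ref{def:extremal}. We take expectations in~\eqref{eq:extremal}, applied to $d\cdot u$, and use $\E\,g(y)\ge g(x)$. This gives
\begin{equation}\label{eq:upper}
d\cdot\big(\E\,u(y)-u(x)\big)\le\log(1+r^2)\le r^2 .
\end{equation}

To bound the left-hand side from below, we compare $u$ with the function that keeps the choices made at $x$. Let $f_\tau=a_\tau$ for $\tau\le q$ and $f_\tau=b_\tau$ for $\tau>q$, and define
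\[
h(z):=\frac1{|I|}\int_I\log f_\tau(z)\,d\tau .
\]
By~\eqref{eq:difference}, we have $f_\tau(x)=m_\tau(x)$ for all $\tau$. Since each $\log f_\tau$ satisfies $(P3)$, it follows that
\begin{equation}\label{eq:frozen}
\E\,h(y)\ge h(x)=u(x).
\end{equation}

We now estimate what is gained by updating these choices. Let
\[
q':=\frac{\ip{Ty}{y}}{\|y\|^2}=q+2r\sqrt V\,\re\omega+O(r^2),
\]
and let $J$ be the open interval with endpoints $q$ and $q'$. For small $r$ we have $J\subset I$. If $\tau\in J$, then $q-\tau$ and $q'-\tau$ have opposite signs. By~\eqref{eq:difference}, $f_\tau(y)$ is then the smaller of $a_\tau(y)$ and $b_\tau(y)$, and
\[
m_\tau(y)-f_\tau(y)=(1+r^2)\,|q'-\tau| .
\]
Moreover, $m_q(x)=D$, so by continuity $m_\tau(y)=D+o(1)$ uniformly for $\tau\in J$. Applying the inequality $\log s\le s-1$ to $s=f_\tau(y)/m_\tau(y)$, we obtain
\[
\log m_\tau(y)\ge\log f_\tau(y)+\frac{|q'-\tau|}{D+o(1)}\qquad\text{for }\tau\in J .
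\]
For $\tau\in I\setminus J$ we only use $m_\tau(y)\ge f_\tau(y)$. Integrating over $I$ yields
\begin{equation}\label{eq:gain}
u(y)\ge h(y)+\frac{(q'-q)^2}{2|I|\,(D+o(1))}.
\end{equation}
As $\E(\re\omega)^2=1/2$, we have $\E(q'-q)^2=2Vr^2+O(r^3)$. Therefore~\eqref{eq:frozen} and~\eqref{eq:gain} give
\[
\E\,u(y)-u(x)\ge\left(\frac{V}{|I|\,D}+o(1)\right)r^2 .
\]
Comparing this with~\eqref{eq:upper} and letting $r\to0$ proves the proposition.
\end{proof}

\section{The existence of an extremal vector}\label{sec:extremal}

The goal of this section is to find one vector that is extremal for all of our potentials.

\begin{lemma}\label{lem:existence}
Let $(u_j)$ be a non-empty, finite or infinite sequence of potentials whose degrees $d_j$ satisfy $\sum_jd_j<1$. Then some unit vector is extremal for every $u_j$.
\end{lemma}

For finitely many potentials on a finite-dimensional space, it is enough to add a multiple of $\log\|y\|^2$ to their sum and take a maximizer. In general, the series $\sum_ju_j$ may diverge everywhere, and the unit sphere is not compact. We deal with these two issues in turn.

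We will use the following observation. Let $v_1,v_2,\ldots$ be potentials that are non-positive on the unit ball and whose degrees $e_m$ have a finite sum. Then $\sum_mv_m$ satisfies $(P1)$--$(P3)$ with degree $\sum_me_m$. Indeed, on the ball of radius $R$ each $v_m-e_m\log R^2$ is non-positive, so the partial sums of these functions decrease. Decreasing limits preserve upper semicontinuity and, by monotone convergence, property $(P3)$.

\begin{proof}[Proof of Lemma~\ref{lem:existence}]
We first make the series converge at some point. Split the indices into finite non-empty blocks $J_1,J_2,\ldots$ such that $e_m:=\sum_{j\in J_m}d_j\le2^{1-m}$. If there are finitely many indices, one block suffices. By Claim~\ref{clm:phases}, $\sum_{j\in J_m}u_j$ is a potential. Subtract from it its supremum over the unit sphere, and call the result $v_m$. Then $v_m\le0$ on the unit ball, and there is a unit vector $z_m$ with $v_m(z_m)\ge-2^{-m}$.

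The random vector $z=\sum_m\omega_m2^{-m}z_m$ lies in the unit ball. By Claim~\ref{clm:phases} and $(P2)$,
\[
\E\,v_m(z)\ge v_m(2^{-m}z_m)\ge-2^{-m}-2^{1-m}\,m\log4 .
\]
The right-hand side is summable, so $U_0:=\sum_mv_m$ is not identically $-\infty$. Thus $U_0$ is a potential of degree $1-\eta$, where $\eta:=1-\sum_jd_j>0$.

We now spend the remaining degree $\eta$ on a perturbation whose maximum is attained, following the proof of the variational principle of Borwein and Preiss~\cite{borweinpreiss}. Suppose that the potential $U_{k-1}$ has been defined, and let $s_{k-1}$ be its supremum over the unit sphere. Choose a unit vector $y_k$ with $U_{k-1}(y_k)\ge s_{k-1}-\eta8^{-k}$, and set
\[
U_k(y):=U_{k-1}(y)+\eta2^{-k}\log|\ip{y}{y_k}|^2 .
\]
For $k\ge2$, property $(P2)$ allows us to choose the phase of $y_k$ so that $\ip{y_k}{y_{k-1}}\ge0$. On the unit sphere we have $U_k\le U_{k-1}$, with equality at $y_k$. Hence
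\[
s_{k-1}-\eta8^{-k}\le s_k\le s_{k-1},
\]
and $s_k$ decreases to a finite limit $s$. We also have
\[
s_{k-1}-2\eta8^{-k}\le U_k(y_{k+1})\le s_{k-1}+\eta2^{-k}\log|\ip{y_{k+1}}{y_k}|^2 ,
\]
which implies that
\[
\|y_{k+1}-y_k\|^2=2\big(1-\ip{y_{k+1}}{y_k}\big)\le-\log|\ip{y_{k+1}}{y_k}|^2\le2\cdot4^{-k}.
\]
So the vectors $y_k$ converge to a unit vector $x$. For $m>k$ we have $U_k(y_m)\ge U_{m-1}(y_m)\ge s-\eta8^{-m}$, and upper semicontinuity gives $U_k(x)\ge s$. The function
\[
G(y):=\sum_mv_m(y)+\sum_{k\ge1}\eta2^{-k}\log|\ip{y}{y_k}|^2
\]
is the limit of the $U_k$. Therefore $G(x)\ge s$, while $G\le s$ on the unit sphere.

Finally, fix $j$, and let $g$ be obtained from the formula for $G$ by deleting the summand $u_j$ from its block. Then $G=u_j+g$, and $g$ satisfies $(P1)$--$(P3)$ with degree $1-d_j$. It is finite at $x$, so it is a potential. Hence $x$ is extremal for $u_j$.
\end{proof}

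\section{Proofs of the main results}\label{sec:proof}

We assign two potentials to each operator. One gives $x$ a large component in a spectral subspace, and the other keeps the quadratic form away from zero.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weighted}]
It suffices to prove Theorem~\ref{thm:weighted}. After discarding zero operators and rescaling, we may assume that $w(T_j)=1$ for all $j$. For $|\lambda|=1$, the maximum of the spectrum of $\re(\lambda T_j):=(\lambda T_j+\bar\lambda T_j^*)/2$ depends continuously on $\lambda$, and its supremum over $\lambda$ is $w(T_j)$. So we can choose $|\lambda_j|=1$ such that the spectrum of $A_j:=\re(\lambda_jT_j)$ has maximum $1$. Since $|\ip{T_jx}{x}|\ge|\ip{A_jx}{x}|$, it is enough to treat the operators $A_j$.

Let $Q_j\ne0$ be the spectral projection of $A_j$ for the interval $[0.99,1]$, and set
\[
p_j=0.33\,\theta_j,\qquad t_j=\tfrac12\theta_j^{3/2},\qquad I_j=[-t_j,t_j].
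\]
As $\theta_j\le1/3$, we have $\sqrt{p_j}\le1/3$ and $t_j<0.1$. The potentials
\[
y\mapsto p_j\log\|Q_jy\|^2\qquad\text{and}\qquad 2p_j\cdot u_{A_j,I_j},
\]
taken over all $j$, have total degree $3\sum_jp_j\le0.99$. By Lemma~\ref{lem:existence}, some unit vector $x$ is extremal for all of them.

Suppose that $|\ip{A_jx}{x}|<t_j$ for some $j$. Lemma~\ref{lem:projection} gives $\|Q_jx\|^2\ge p_j$. So the spectral measure of $A_j$ at $x$ has mass at least $p_j$ at distance at least $0.89$ from its mean. By Lemma~\ref{lem:deviation}, we have $D(A_j,x)>0$ and
\[
\frac{V(A_j,x)}{D(A_j,x)}\ge\frac{4\cdot0.89\sqrt{p_j}}{1+\sqrt{p_j}}\ge2.67\sqrt{p_j}.
\]
On the other hand, Proposition~\ref{prop:interval} bounds the same ratio from above by $|I_j|/(2p_j)=t_j/p_j$. Together, these inequalities give
\[
t_j\ge2.67\,p_j^{3/2}=2.67\cdot(0.33)^{3/2}\,\theta_j^{3/2}>0.506\,\theta_j^{3/2},
\]
contrary to the definition of $t_j$. Thus $|\ip{A_jx}{x}|\ge t_j$ for every $j$.
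\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbit}]
Since $\sum_k\|T^k\|^{-2/3}$ converges, there are positive numbers $\beta_k\to\infty$ such that the weights $\theta_k=\beta_k\|T^k\|^{-2/3}$ have sum at most $1/3$. By Theorem~\ref{thm:weighted} and the inequality $w(T^k)\ge\|T^k\|/2$, some unit vector $x$ satisfies $|\ip{T^kx}{x}|\ge\beta_k^{3/2}/4$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $t=\gamma/(3n)$ and $I=[-t,t]$, and let $Q_j\ne0$ be the orthogonal projection onto $(\ker T_j)^\perp$. By Lemma~\ref{lem:existence}, there is a unit vector $x$ that is extremal for all the potentials
\[
y\mapsto\frac{0.2}{n}\log\|Q_jy\|^2\qquad\text{and}\qquad\frac{0.7}{n}\cdot u_{T_j,I},\qquad j\in[n].
\]
Suppose that $q=\ip{T_jx}{x}$ satisfies $|q|<t$ for some $j$. By Lemma~\ref{lem:projection}, we have $T_jx\ne0$. As $T_j$ has no non-zero eigenvalue in $(-t,t)$, it follows that $T_jx\ne qx$, and so $D(T_j,x)>0$. Lemma~\ref{lem:gap} and Proposition~\ref{prop:interval} now give
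\[
\gamma\le\frac{V(T_j,x)}{D(T_j,x)}\le\frac{2tn}{0.7}=\frac{20}{21}\,\gamma,
\]
which is impossible.
\end{proof}

\end{document}
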